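\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\DT}{Dvo\v{r}\'ak and T\r{u}ma}
\newcommand{\NO}{Ne\v{s}et\v{r}il and Ossona de Mendez}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Counting subgraphs in dynamic sparse graphs,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \DT{} that the number of induced
copies of a fixed graph $H$ can be maintained under edge additions and removals,
in polylogarithmic amortized time on classes with bounded expansion and in
amortized time $O(n^\eps)$ on nowhere dense classes. The count is written using
sums of products, and the variables are summed out one by one, each along its own
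acyclic orientation. If $H$ has $k\ge3$ vertices, this also lowers the exponent
of the logarithm from $\binom k2-1$ to $k-1$.
\end{abstract}

\section{Introduction}

Deciding whether a graph $G$ contains a graph $H$ is $W[1]$-hard with parameter
$H$~\cite{DF}, but it becomes tractable when $G$ is sparse. For fixed $H$, linear
time suffices on planar graphs, by a result of Eppstein~\cite{Epp}, and on every
class with bounded expansion, by a result of \NO~\cite{NO2}. Dvo\v{r}\'ak,
Kr\'al' and Thomas~\cite{DKT} obtained the same bound for all first-order
properties.

\DT~\cite{DT} proved that the induced copies of $H$ can even be counted while
edges are added to $G$ and removed from it. Their proof passes from induced
subgraphs to subgraphs, then to homomorphisms, and then to homomorphisms between
iterated fraternal augmentations of $H$ and of $G$. The last step needs
contractions of the augmented patterns and a delicate uniqueness lemma. The
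resulting patterns are decomposed along a tree and counted by a dynamic program.
Bosek, Nadara, Pilipczuk and Zych-Pawlewicz~\cite{BNPZ} recently extended this
data structure to handle weights and to report a copy of $H$. We are not aware of
a different proof of the theorem.

Our proof is a single induction on the number of variables in a sum of products.
Orient the host graph acyclically with small out-degrees, and split the sum
according to the orientation induced on the pattern. In each part some variable
is a source. Its value leaves only a few choices for its neighbors, so it can be
summed out locally. What remains is a sum of the same kind, with one variable
fewer, over a graph that is still sparse. We orient that graph afresh and repeat.
This gives the following statement.

\begin{thm}\label{thm-main}
Fix a graph $H$ with $k$ vertices and a class of graphs $\G$. Let $h=k-1$ if
$k\ge3$, and $h=0$ otherwise. Let $G$ be an $n$-vertex graph that undergoes edge
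additions and removals and always belongs to $\G$. There is a deterministic data
structure that reports the number of induced subgraphs of $G$ isomorphic to $H$
in time $O(1)$ and has the following costs.
\begin{itemize}
\item If $\G$ has bounded expansion, an addition takes amortized time
$O(\log^h n)$ and a removal takes worst-case time $O(1)$. The initialization time
and the space are $O(n)$.
\item If $\G$ is nowhere dense, then for every $\eps>0$, an addition takes
amortized time $O(n^\eps)$ and a removal takes worst-case time $O(n^\eps)$. The
initialization time and the space are $O(n^{1+\eps})$.
\end{itemize}
\end{thm}

Since $h\le\binom k2-1$ for all $k\ge 2$, this contains the main theorem
of~\cite{DT}, and the exponent is smaller for $k\ge4$.

The ingredients have a history. From~\cite{DT} we keep the inclusion--exclusion
over non-edges and the idea of a cascade of dynamic orientations of fraternal
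augmentations. Variable elimination is classical~\cite{Dec,FAQ}, and storing its
intermediate tables is a standard method of maintaining database
queries~\cite{FIVM}. Splitting a count over the acyclic orientations of the
pattern is common in static algorithms; see Bressan~\cite{Bre}, and Paul-Pena and
Seshadhri~\cite{PS}, who combine it with fraternal augmentations. Kazana and
Segoufin~\cite{KS} count on static graphs with bounded expansion by an induction
on weighted sums. Toru\'nczyk~\cite{Tor} maintains such sums under updates that
preserve the underlying graph. Our contribution is an elimination step
(Lemma~\ref{lem-elim}) that stays local when this graph changes, together with
the induction built on it.

Section~\ref{sec-def} recalls the known facts on sparse graphs that we need.
They correspond to those quoted in~\cite{DT}, but we include enough proofs to
derive the bounded expansion case from the definitions alone.
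Theorem~\ref{thm-main} is proved in Section~\ref{sec-ds}, and
Section~\ref{sec-ext} treats colors and relational structures.

\section{Definitions and auxiliary results}\label{sec-def}

Graphs are finite and simple. All dynamic graphs have the vertex set
$V=\{1,\dots,n\}$, where $n\ge2$. We use a RAM with words of $\Theta(\log n)$
bits. An operation takes \emph{amortized time $T$} if, for every $t$, its first
$t$ executions take total time at most $tT$, whatever the initial input and the
other operations performed in between.

A graph $M$ is a \emph{depth-$r$ minor} of a graph $F$ if there are disjoint sets
$T_a\subseteq V(F)$ for $a\in V(M)$, each inducing a subgraph of radius at
most~$r$, such that $F$ has an edge between $T_a$ and $T_b$ whenever $ab\in E(M)$.
Let $\nabla_r(F)$ be the maximum of $|E(M)|/|V(M)|$ over these minors. It is
nondecreasing in $r$ and does not increase when we pass to a subgraph. A class
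$\G$ has \emph{bounded expansion} if $\nabla_r$ is bounded on $\G$ for each $r$.
It is \emph{nowhere dense} if for each $r$, some complete graph is not a
depth-$r$ minor of any member of $\G$. The next result is the only one that we
use without proof, and it is needed only for nowhere dense classes.

\begin{thm}[\NO~\cite{NOnd}]\label{thm-nd}
If $\G$ is nowhere dense, then for all $r\ge0$ and $\delta>0$ there is a constant
$C$ such that $\nabla_r(G)\le C|V(G)|^\delta$ for every $G\in\G$.
\end{thm}

As in~\cite{DT}, the data structure is given a bound on the expansion when it is
initialized. For us this is a single integer $d$ (see also
Section~\ref{sec-ext}).

We maintain orientations by the algorithm of Brodal and Fagerberg~\cite{BF}, in
the acyclic version of Christiansen and Rotenberg~\cite{CR}. The analysis follows
\cite{BF}, with the cost charged to additions as by Kowalik~\cite{Kow}.

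\begin{lemma}\label{lem-orient}
Let $d\ge1$ be an integer and let $F$ be a dynamic graph that always satisfies
$\nabla_0(F)\le d$. After an initialization in time $O(dn)$, one can maintain the
out-neighbor lists of an acyclic orientation of $F$ with out-degrees at most $8d$.
An edge removal takes time $O(d)$ and reverses no edge. An edge addition takes
amortized time $O(d+\log n)$, which includes reporting the reversed edges.
\end{lemma}

\begin{proof}
To initialize, repeatedly delete a vertex of degree at most $2d$, directing its
remaining edges away from it. To remove an edge, scan the lists of its ends. To
\emph{reset} a vertex means to reverse all edges leaving it. To add an edge $uv$,
direct it towards $v$ and reset $v$; then, as long as some vertex has out-degree
more than $8d$, reset it. (Such vertices are kept in a queue.) A vertex that has
just been reset is a sink, so no new or reversed edge lies on a directed cycle.
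Thus the orientation stays acyclic.

To count the reversals, we compare with an orientation $R$ that has out-degrees
at most $2d$ and is used only in the analysis. Initially $R$ is our orientation.
A new edge $uv$ is directed towards $v$ in $R$ as well. Suppose that $u$ now has
out-degree $2d+1$ in $R$, and let $U_i$ be the set of vertices reachable from $u$
in $R$ in at most $i$ steps. If all vertices of $U_i$ have out-degree at least
$2d$, then $2d|U_i|\le |E(F[U_{i+1}])|\le d|U_{i+1}|$, so $|U_{i+1}|\ge2|U_i|$.
Hence a directed path of length at most $\log_2 n$ leads from $u$ to a vertex of
out-degree less than $2d$. We repair $R$ by reversing this path.

Let $\Phi\ge 0$ be the number of edges on which the two orientations disagree.
It starts at $0$, and removals do not increase it. Resetting a vertex of
out-degree $m$ adds at most $4d-m$ to $\Phi$, because at most $2d$ of its $m$
outgoing edges agree with $R$. So in each addition, the repair of $R$ and the
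first reset increase $\Phi$ by at most $\log_2n+4d$, and each further reset has
$m>8d$ and decreases $\Phi$ by at least $m/2$. Therefore $t$ additions cause at
most $8dt+2t(\log_2n+4d)$ reversals.
\end{proof}

For an oriented graph $F$, let $N^+(v)$ be the set of out-neighbors of $v$, and
let $N^+[v]=N^+(v)\cup\{v\}$. The \emph{fraternal augmentation} $F^+$ is the
undirected graph on $V(F)$ in which two distinct vertices are adjacent if they
lie in a common set $N^+[v]$. It contains all edges of $F$. \NO~\cite{NO1} showed
that augmentation preserves sparsity. We prove this by a random ordering argument
in the manner of Har-Peled and Quanrud~\cite{HQ}.

\begin{lemma}\label{lem-aug}
If $F$ is oriented with out-degrees at most $D$, then
$\nabla_r(F^+)\le D+q^2\,\nabla_{2r+1}(F)$, where $q=(4r+3)(D+1)$.
\end{lemma}

\begin{proof}
Paths in this proof are undirected. Let $M$ be a depth-$r$ minor of $F^+$, given
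by sets $T_a$ with centers $c_a$. Let
$B_a=\{z: N^+[z]\cap T_a\neq\emptyset\}\supseteq T_a$. Each vertex lies in at most
$D+1$ of these sets, each vertex of $B_a$ is at distance at most $2r+1$ from $c_a$
in $F[B_a]$, and $B_a\cap B_b\ne\emptyset$ for $ab\in E(M)$. Call an edge
$ab\in E(M)$ \emph{good} if $c_a\notin B_b$ and $c_b\notin B_a$. All but at most
$D|V(M)|$ edges are good.

Order $V(M)$ uniformly at random, and give each vertex $z\in\bigcup_a B_a$ to the
first $a$ with $z\in B_a$. Let $C_a$ be the set of vertices reachable from $c_a$
by a path in $F$ of length at most $2r+1$ all of whose vertices were given to $a$.
The nonempty sets $C_a$ are disjoint and have radius at most $2r+1$, so at most
$\nabla_{2r+1}(F)|V(M)|$ pairs of them are joined by an edge.

For a good edge $ab$, fix a shortest path $P_b$ in $F[B_b]$ from $c_b$ to $B_a$,
ending in $z\neq c_b$, and a shortest path $P_a$ in $F[B_a]$ from $c_a$ to $z$.
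Together they have at most $4r+3$ vertices, so they meet at most $q$ of the sets
$B_e$. With probability at least $q^{-2}$, the first of these is $B_a$ and the
second is $B_b$. Then $P_a$ lies in $C_a$ and $P_b-z$ lies in $C_b$, so $C_a$ and
$C_b$ are joined by an edge. Taking expectations, there are at most
$q^2\,\nabla_{2r+1}(F)|V(M)|$ good edges.
\end{proof}

\section{The data structure}\label{sec-ds}

We solve a more general problem, which is better suited to induction.
\emph{Variables} are indexed by positive integers. A \emph{table} whose
\emph{scope} is a finite set $S$ of variables is a function
$w\colon V^S\to\{0,1,2,\dots\}$, and its values are its \emph{entries}. A table
with empty scope is a single number. If $x\in V^X$ and $S\subseteq X$, we write
$w(x)$ for $w(x|_S)$.

A \emph{system} $W$ consists of a finite set $X$ of variables and a finite list
of tables with scopes contained in $X$. Its \emph{shape} is $X$ together with the
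list of scopes, and its \emph{value} is
\[
Z(W)=\sum_{x\in V^X}\ \prod_{w\in W}w(x).
\]
Its \emph{Gaifman graph} $\Gamma(W)$ has vertex set $V$, and two distinct
vertices are adjacent if they occur together in a tuple on which some table of
$W$ is nonzero. An \emph{update} changes one entry of one table by a given amount,
and is accordingly an \emph{increase} or a \emph{decrease}.

\subsection{From induced subgraphs to systems}

Let $V(H)=\{1,\dots,k\}$, and let $\overline E$ be the set of non-adjacent pairs
of distinct vertices of $H$. Let $A$ be the adjacency matrix of $G$ and $I$ the
identity matrix. For $J\subseteq\overline E$, let $W^J$ be the system with
variables $V(H)$ and tables $A(x_i,x_j)$ for $ij\in E(H)$ and $(A+I)(x_i,x_j)$
for $ij\in J$. Then $\Gamma(W^J)\subseteq G$.

\begin{lemma}\label{lem-ind}
The number of induced subgraphs of $G$ isomorphic to $H$ is
\[
\frac1{|\Aut(H)|}\sum_{J\subseteq\overline E}(-1)^{|J|}Z(W^J).
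\]
\end{lemma}

\begin{proof}
The product
$\prod_{ij\in E(H)}A(x_i,x_j)\prod_{ij\in\overline E}\bigl(1-(A+I)(x_i,x_j)\bigr)$
is $1$ if $i\mapsto x_i$ is an isomorphism from $H$ onto an induced subgraph of
$G$, and $0$ otherwise. Expand it and sum over $x$.
\end{proof}

\subsection{Eliminating a variable}

Let $W$ be a system with variables $X\ne\emptyset$, and let $F$ be an acyclic
orientation of $\Gamma(W)$. For distinct $i,j\in X$, define a table with scope
$\{i,j\}$ by
\[
L_{ij}(x_i,x_j)=
\begin{cases}
1&\text{if $x_j\in N^+(x_i)$, or if $x_i=x_j$ and $i<j$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $P$ be the graph on $X$ in which two variables are adjacent if they lie in a
common scope of $W$. For each acyclic orientation $Q$ of $P$, fix a source $s$ of
$Q$, and let $Y$ be the set of its neighbors.

Append to $W$ the tables $L_{ij}$ for all arcs $(i,j)$ of $Q$. In the resulting
list, consider the tables whose scope contains $s$; these scopes lie in
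$Y\cup\{s\}$. For $v\in V$ and $y\in V^Y$, let $p_{Q,v}(y)$ be the product of
these tables at $x_s=v$ and $x|_Y=y$, an empty product being $1$. Replace them all
by the single table
\[
p_Q=\sum_{v\in V}p_{Q,v}
\]
with scope $Y$. This gives a system $W_Q$ with variables $X\setminus\{s\}$, whose
shape depends only on $Q$ and the shape of $W$. For example, if $W$ counts
homomorphisms from a cycle to $G$, then $p_Q$ counts the common in-neighbors of two
vertices.

\begin{lemma}\label{lem-elim}
The systems $W_Q$ have the following properties.
\begin{enumerate}
\item[(a)] $Z(W)=\sum_Q Z(W_Q)$, the sum being over the acyclic orientations of
$P$.
\item[(b)] If $p_{Q,v}(y)\neq0$, then all coordinates of $y$ lie in $N^+[v]$.
\item[(c)] $\Gamma(W_Q)\subseteq F^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By distributivity,
\[
Z(W_Q)=\sum_{x\in V^X}\ \prod_{w\in W}w(x)\prod_{(i,j)\in E(Q)}L_{ij}(x).
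\]
Consider $x$ with $\prod_{w\in W} w(x)\neq0$. For every edge $ij$ of $P$, the
vertices $x_i$ and $x_j$ are equal or adjacent in $\Gamma(W)$, so exactly one of
$L_{ij}(x)$ and $L_{ji}(x)$ is $1$. Hence the last product is $1$ for exactly one
orientation $Q$ of $P$, and $0$ for the others. This orientation is acyclic.
Indeed, along a directed cycle of $Q$ the vertices $x_i$ would all be equal,
because $F$ is acyclic, and then the indices would increase all the way around.
This proves (a).

Since $s$ is a source, $p_{Q,v}(y)$ has the factor $L_{sj}(v,y_j)$ for every
$j\in Y$, which gives (b). So $p_Q$ contributes only edges of $F^+$ to
$\Gamma(W_Q)$. The other tables contribute only edges of $F$, and (c) follows.
\end{proof}

\subsection{Maintaining the value of a system}

\begin{thm}\label{thm-sys}
For every shape with $k\ge1$ variables there is a constant $c\ge1$ with the
following property. Let $d\ge2$ be a given integer, and let $W$ be a system of this
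shape that undergoes updates. Suppose that at all times its entries are bounded by
a fixed polynomial in $n$ and
\[
\nabla_{2^k-1}(\Gamma(W))\le d.
\]
Then $Z(W)$ can be maintained in worst-case time $O(d^c)$ per decrease and
amortized time $O(d^c\log^{k-1}n)$ per increase. The space, and the time to
initialize from a list of the nonzero entries, are $O(d^cn)$.
\end{thm}

\begin{proof}
We use induction on $k$. A system without variables is a list of numbers, whose
product is maintained in constant time per update; this serves as the induction
hypothesis when $k=1$.

Let $F$ be the orientation of $\Gamma(W)$ maintained by Lemma~\ref{lem-orient}.
The \emph{share} of a vertex $v$ consists of the tables $p_{Q,v}$ and the rows
$L_{ij}(v,\cdot)$, for all $Q$, $i$ and $j$. Every table of $W_Q$ is either a
table of $W$ or a sum of contributions from the shares. The definitions show that
\begin{itemize}
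\item[($*$)] the share of $v$ depends only on $N^+(v)$ and on the entries of $W$
whose tuple contains $v$, and none of its values grows when $N^+(v)$ shrinks or
these entries decrease.
\end{itemize}
By Lemma~\ref{lem-elim}(b), the share of $v$ vanishes outside the $d^{O(1)}$
tuples from $N^+[v]$. We can thus compute it by reading $d^{O(1)}$ entries of $W$.

\medskip\noindent\emph{Stored information.} We keep
\begin{itemize}
\item the orientation $F$, and with each edge the number of nonzero entries of $W$
whose tuple contains both its ends;
\item the nonzero entries of $W$, and at each vertex the nonzero values of its
share;
\item for each $Q$, the data structure for $W_Q$ given by induction.
\end{itemize}
Induction applies to $W_Q$ with a parameter $d'=O(d^3)$. Indeed, its entries are
polynomially bounded, $\Gamma(W_Q)\subseteq F^+$, and Lemma~\ref{lem-aug} with
$D=8d$ and $r=2^{k-1}-1$ gives an explicit such $d'$ with $\nabla_r(F^+)\le d'$.

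No hashing is needed for the entries of $W$. Tables with empty scope are stored
directly. The tuple of any other nonzero entry spans a clique of the acyclic graph
$F$, so it lies in $N^+[v]$ for one of its vertices $v$. We file the entry in a
list at $v$. These lists have length $O(d^k)$, and an entry is read by scanning
the lists at the vertices of its tuple.

Apart from the substructures, whose number is constant, this takes space
$d^{O(1)}n$. It is also built in time $d^{O(1)}n$: we find the edges and their
counters by radix sort, orient them, file the entries, compute the shares, and add
them up by another radix sort to obtain the systems $W_Q$.

\medskip\noindent\emph{Updates.} An update of $W$ is processed in three steps.
\begin{enumerate}
\item If the entry becomes or ceases to be zero, adjust the edge counters, and add
or remove the corresponding edges (at most $\binom k2$) using
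Lemma~\ref{lem-orient}. Call a vertex \emph{touched} if it occurs in the updated
tuple or is an end of a reversed edge. Only touched vertices have changed their
out-neighborhoods.
\item Record the new value, and file again the entries held at touched vertices.
Recompute the shares of touched vertices. By ($*$), no other share has changed.
\item Send the resulting changes to each $W_Q$. There is one update for each
changed value of a share contributing to $W_Q$, and the original update if $W_Q$
retains that table. Perform \emph{all decreases before all increases}. Finally,
recompute $Z(W)$ by Lemma~\ref{lem-elim}(a).
\end{enumerate}
During the decreases in step 3, $W_Q$ is nonnegative and entrywise at most its old
state. During the increases, it is entrywise at most its new state. Hence its
Gaifman graph is always contained in the old or the new $F^+$, and the
assumptions of the substructure hold throughout.

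\medskip\noindent\emph{Running time.} Each touched vertex accounts for $d^{O(1)}$
time and $d^{O(1)}$ updates of the substructures. A decrease adds no edge and
reverses none. So it touches at most $k$ vertices, and by ($*$) it sends only
decreases to the substructures. By induction, it takes worst-case time $d^{O(1)}$.

Now consider the first $t$ increases. If $k=1$, then $\Gamma(W)$ has no edges, so
each increase touches at most one vertex and takes time $d^{O(1)}$. If $k\ge2$,
then by Lemma~\ref{lem-orient} the time spent on the orientation and the total
number of touched vertices are $O(t(d+\log n))$. The increases therefore cause
$t\,d^{O(1)}\log n$ updates of the substructures. By induction, each of these takes
amortized time $d^{O(1)}\log^{k-2}n$, for a total of $t\,d^{O(1)}\log^{k-1}n$.
\end{proof}

\subsection{Induced subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For $k\le2$, the answer is determined by $n$ and $|E(G)|$, so a counter suffices.
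Let $k\ge3$, and let $d\ge2$ be an integer bounding $\nabla_{2^k-1}$ on the
$n$-vertex graphs of $\G$. Apply Theorem~\ref{thm-sys} to each of the systems
$W^J$, and let $c$ be the largest of the constants it gives. Adding an edge to $G$
amounts to $O(1)$ increases, and removing one to $O(1)$ decreases. Queries are
answered in constant time by Lemma~\ref{lem-ind}. Thus an addition takes amortized
time $O(d^c\log^{k-1}n)$, a removal takes worst-case time $O(d^c)$, and the
initialization time and the space are $O(d^cn)$.

If $\G$ has bounded expansion, we take $d$ constant. If $\G$ is nowhere dense,
Theorem~\ref{thm-nd} allows us to take $d=O(n^{\eps/(2c)})$, and then
$d^c\log^{k-1}n=O(n^\eps)$.
\end{proof}

\section{Extensions}\label{sec-ext}

Tables may have any arity, so Theorem~\ref{thm-sys} applies directly to relational
structures whose Gaifman graphs stay in $\G$. The truth value of a quantifier-free
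formula with $k\ge1$ variables is an integer polynomial in the truth values of its
atoms, and each atom is a table. Hence the number of satisfying assignments is a
fixed linear combination of values of systems. It can be maintained within the
bounds of Theorem~\ref{thm-main}, with $h=k-1$, as tuples are added and removed.
This covers subgraph and homomorphism counts, colored and directed graphs, and
existential first-order sentences.

An update that replaces a positive entry by another positive one changes no edge
of $F$, and it sends only updates of the same kind to the substructures. It
therefore takes worst-case time $d^{O(1)}$. This recovers the constant-time edge
recoloring of~\cite{DT}. If $A_i$ is the adjacency matrix of color $i$, write
$A_i=(A+A_i)-A$ and expand; the supports of the tables $A+A_i$ and $A$ do not
depend on the coloring.

If only the total time matters, $d$ need not be known in advance. Start with $d=2$.
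Whenever an initial orientation cannot be found, or the time or space bound of
Theorem~\ref{thm-sys} is exceeded, double $d$ and rebuild from the current graph.
Every operation that finishes is correct, since the bound on the expansion is
otherwise used only to estimate costs. The initialization and $t$ updates then take
time $O(d_*^c(n+t\log^{k-1}n))$, where $d_*\ge2$ is the least valid bound.

\section{Concluding remarks}

All logarithmic factors come from the comparison orientation $R$ in
Lemma~\ref{lem-orient}. For initially edgeless graphs of bounded arboricity, Hiken
and Wein~\cite{HW} and Dhulipala~\cite{Dhu} recently constructed such orientations
with only $O(\log\log n)$ amortized reversals per update. We kept the elementary
estimate because its proof is short and allows any initial graph. Can the exponent
in Theorem~\ref{thm-main} be made independent of $H$ by an equally simple argument?

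\DT{} also asked for a fully dynamic data structure for all first-order
properties; see~\cite{BNPZ} for recent progress. Our argument eliminates sums
rather than alternating quantifiers, and it does not answer that question.

\end{document}
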